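# Which Hopf algebras have polynomial realizations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected graded Hopf algebra, over any field, has a noncommutative polynomial realization if and only if it is free as an algebra. Colored totally ordered alphabets always suffice, and we determine exactly how many colors are needed. This characterizes the Hopf subalgebras and Hopf quotients of FQSym, of WQSym, and of every free and cofree Hopf algebra of finite type. If gradings are forgotten, every free connected graded Hopf algebra of countable dimension embeds in FQSym. For incidence Hopf algebras over free monoids we construct realizations with nonnegative integer coefficients. We also solve Giraudo's problem on the alphabet of lengths.

## 1. Introduction

### Definitions

Let $K$ be any field. Hopf algebras are connected and $\mathbb N$-graded. Morphisms and subalgebras are graded unless stated otherwise. We write $H_+$ for the augmentation ideal, $\bar\Delta$ for the reduced coproduct, and $P_n(H)$ for the primitives of degree $n$. Put
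$$p_n(H)=\dim P_n(H),\qquad q_n(H)=\dim (H_+/H_+^2)_n .$$
We call $H$ *free* if, as an algebra, $H=T(V)$ for a graded subspace $V$. Any graded complement of $H_+^2$ in $H_+$ can then serve as $V$. We say $H$ has *finite type* if each $H_n$ is finite-dimensional. Such an $H$ is *cofree* if its graded dual $H^*$ is free.

For a set $A$, let $K\langle A\rangle$ be the algebra of possibly infinite linear combinations of words on $A$ of bounded length. For a word $w$ on $A\sqcup A'$, put $\theta(w)=w|_A\otimes w|_{A'}$, and extend $\theta$ to infinite sums.

**Definition** ([G, §2.2]). A *polynomial realization* of $H$ consists of a class of alphabets (sets with additional structure), an associative disjoint sum $+$ on this class, and graded algebra morphisms $r_A:H\to K\langle A\rangle$. One requires that some $r_A$ be injective and that
$$\theta\circ r_{A+A'}=(r_A\otimes r_{A'})\circ\Delta. \tag{1}$$

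Here are the classical examples. Fix a set $C$ of colors. A *colored word* has letters $(i,c)$, with a *level* $i$ in a totally ordered set and a color $c\in C$. It is *packed* if its set of levels is $[m]=\{1,\dots,m\}$ for some $m\ge0$. Renumbering the levels of any $w$ in order gives a packed word $\mathrm{pack}(w)$. For packed $u$ and totally ordered $A$, put
$$M_u(A)=\sum_{\mathrm{pack}(w)=u}w\ \in K\langle A\times C\rangle .$$
With the ordinal sum of alphabets, these polynomials realize a Hopf algebra $\mathbf W_C$ with basis $(M_u)$ and
$$M_uM_v=\sum_{\substack{w=w'w''\text{ packed}\\ \mathrm{pack}(w')=u,\ \mathrm{pack}(w'')=v}}M_w,
\qquad
\Delta M_u=\sum_{i=0}^{\max u}M_{u|_{\le i}}\otimes M_{\mathrm{pack}(u|_{>i})}. \tag{2}$$

A *colored permutation* $\sigma$ is a packed word with distinct levels. Let $G_\sigma$ be the sum of the $M_u$ for which ranking the letters of $u$ by level, with ties broken from left to right, gives $\sigma$. The $G_\sigma$ span a Hopf subalgebra $\mathbf F_C$, and they satisfy (2) with permutations in place of packed words [DHT, NT1, NT2].

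Write $\mathbf W_k,\mathbf F_k$ when $|C|=k$. Then $\mathbf W_1=\mathbf{WQSym}$, and $\mathbf F_1=\mathbf{FQSym}$ is the Malvenuto–Reutenauer algebra.

### Previous results

Realizations have been constructed one family at a time. Examples include permutations [DHT], packed words and parking functions [NT1], forests and endofunctions [FNT], and algebras obtained from suitable monoid congruences [P]. Giraudo [G] treated natural Hopf algebras of nonsymmetric operads, using alphabets that carry infinitely many binary relations. To my knowledge, no general criterion for existence was known.

The closest structural results are the following.

- Aguiar, Bergeron and Sottile [ABS] proved the universal property of QSym, which governs commuting variables.
- Foissy [F] proved, in characteristic $\ne2$, that free and cofree Hopf algebras with the same Hilbert series are isomorphic.
- Andrews, Gagnon, Gélinas, Schlums and Zabrocki [AGGSZ] proved, in characteristic $0$, that a free *cocommutative* $H$ embeds in a free *cocommutative* $B$, both of finite type, exactly when $p_n(H)\le p_n(B)$ for all $n$.
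- Yu and Zhou [YZ] proved that every one-sided coideal subalgebra of a free Hopf algebra, graded or not, is a free algebra.

### New results

**Theorem A.** *For a Hopf algebra $H$ over any field, the following are equivalent.*

1. *$H$ has a polynomial realization.*
2. *$H$ is free.*
3. *$H$ embeds in $\mathbf W_C$ for some set $C$.*
4. *$H$ embeds in $\mathbf F_C$ for some set $C$.*

Subalgebras of free algebras need not be free, and $K\langle A\rangle$ is not given a coproduct. So (1)⇒(2) follows neither from injectivity in any obvious way nor from [YZ].

**Theorem B.** *Let $B$ be free and cofree of finite type, over any field.*

1. *$H$ embeds in $B$ if and only if $H$ is free and $p_n(H)\le p_n(B)$ for all $n$.*
2. *$H$ of finite type is a quotient of $B$ if and only if $H$ is cofree and $q_n(H)\le q_n(B)$ for all $n$.*

*For $B=\mathbf F_k$ both bounds are $k^nc_n$, and for $B=\mathbf W_k$ they are $k^nw_n$. Here*
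$$(c_n)=1,1,3,13,71,\dots,\qquad (w_n)=1,2,8,48,368,\dots$$
*count connected permutations and connected packed words.*

The Hilbert series of a cofree Hopf algebra is $(1-\sum p_nt^n)^{-1}$. Foissy's isomorphism theorem is therefore a special case, now including characteristic $2$.

**Corollary C.** *Let $H$ have countable dimension, and allow morphisms that do not preserve degree. Then $H$ embeds in $\mathbf{FQSym}$ if and only if it is free. In all cases, $H$ is a quotient of a Hopf subalgebra of $\mathbf{FQSym}$.*

These embeddings may have negative coefficients. When the coproduct counts actual decompositions of objects, signs can be avoided. The definitions for the next theorem are in Section 6.

**Theorem D.** *Let $H$ be the incidence Hopf algebra of a monoidal decomposition set over a graded free monoid $G^*$. Then $H$ has an explicit embedding in some $\mathbf W_C$ that sends each element of $G^*$ to a sum of $M_u$'s. One can take $|C|=k$ whenever $\sum_{g\in G}k^{-\deg g}\le1$.*

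This covers all the natural Hopf algebras of operads in [G]. Section 5 proves a local–global principle for realizations over $\mathbb Z$. Section 7 answers both parts of the second problem in the conclusion of [G].

## 2. A realizable Hopf algebra is free

The idea is that a high tensor power of the polynomial algebra is a free $H$-module in low degrees. Modules in this section are $\mathbb N$-graded right modules, and $H$ acts on tensor products through $\Delta$.

**Lemma 1.** *Let $F$ be an $H$-module with $F_0=Ke$. Suppose $h\mapsto eh$ is injective on $H_{\le d}$. For $n>d$ there is a degree-preserving $H$-linear map*
$$\rho:F^{\otimes n}\to H/H_{>d}\qquad\text{with}\qquad \rho(e^{\otimes n})=1.$$

*Proof.* Recall first that $X\otimes H\otimes Y$ is graded free for all modules $X,Y$. Indeed, the map $x\otimes h\mapsto\sum xh_{(1)}\otimes h_{(2)}$ goes from the free module on $X$ to the diagonal module $X\otimes H$. It is $H$-linear, and it is bijective because it is unitriangular with respect to the degree in $X$. In the same way $H\otimes Y$ is free. Combining the two statements gives the claim.

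Let $N=F/eH$, and let $L_i$ be the kernel of $F^{\otimes n}\to N^{\otimes i}\otimes F^{\otimes(n-i)}$. Then $L_0=0$ and
$$L_i/L_{i-1}\cong N^{\otimes(i-1)}\otimes eH\otimes F^{\otimes(n-i)},\qquad F^{\otimes n}/L_n\cong N^{\otimes n}.$$

Now discard all degrees above $d$. The module $N^{\otimes n}$ disappears, since $N_0=0$ and $n>d$. The factor $eH$ may be replaced by $H$, so each remaining subquotient is graded free over $H/H_{>d}$. Hence the truncation of $F^{\otimes n}$ is graded free over $H/H_{>d}$.

Its degree-zero part is $Ke^{\otimes n}$, so it has a homogeneous basis containing $e^{\otimes n}$. Let $\rho$ be the corresponding coordinate. ∎

**Proposition 2.** *Suppose $H$ has a polynomial realization. Then any set $G$ of homogeneous elements of $H_+$ that is linearly independent modulo $H_+^2$ satisfies no nontrivial noncommutative polynomial relation. In particular, $H$ is free.*

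*Proof.* Suppose there is a relation, and take a homogeneous one of least degree $d$. Grouping its monomials by their last letter gives
$$\sum_{i=1}^m a_ig_i=0, \tag{3}$$
with distinct $g_i\in G$. The $a_i\in H$ are homogeneous, and nonzero by minimality of $d$. Number them so that $\deg a_1$ is least.

The $a_i$ and $g_i$ lie in a finitely generated Hopf subalgebra, obtained by repeatedly adjoining the tensor factors of reduced coproducts. We may replace $H$ by this subalgebra, so $H_{\le d}$ is finite-dimensional.

Take an alphabet $A$ with $r_A$ injective. There is a finite $A_0\subseteq A$ such that the map $r:H\to F:=K\langle A_0\rangle$, obtained by setting the other letters to zero, is injective on $H_{\le d}$. Regard $F$ as an $H$-module through $r$.

Put $n=d+1$. Realize $H$ on the sum of $n$ copies of $A$, and keep only the letters in the copies of $A_0$. This gives a graded algebra morphism $r_n:H\to K\langle A_0\times[n]\rangle$. Iterating (1) gives
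$$\theta_n\circ r_n=r^{\otimes n}\circ\Delta^{(n)}. \tag{4}$$
Here $\Delta^{(n)}:H\to H^{\otimes n}$ is the iterated coproduct, and $\theta_n$ is the algebra morphism to $F^{\otimes n}$ that separates the $n$ copies. By (4), $r_n$ is injective on $H_{\le d}$.

We now use one step of Cohn's weak algorithm [C]. Choose a word $u$ occurring in $r_n(a_1)$. Let $\partial$ be the linear map that sends each word $uw$ to $w$ and kills all words not beginning with $u$. Every $a_i$ has degree at least $|u|$, so (3) gives
$$\sum_i\partial\big(r_n(a_i)\big)\,r_n(g_i)=0.$$

Apply $\theta_n$ and use (4). In the module $F^{\otimes n}$ we obtain $\sum_i b_i\cdot g_i=0$. Here $b_i$ is homogeneous of degree $\deg g_1-\deg g_i$, and $b_1$ is a nonzero scalar.

Finally apply $\rho$ from Lemma 1. We get $\sum_i\rho(b_i)g_i=0$ in degree $\deg g_1\le d$, with $\rho(b_1)$ a nonzero scalar. Modulo $H_+^2$, this is a nontrivial linear relation among the $g_i$, a contradiction. ∎

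## 3. A free Hopf algebra is realizable

For packed colored words $u,v$, let $u/v$ be $u$ followed by $v$ with its levels raised by $\max u$. Under this operation the packed colored words form a free monoid. Its generators are called *connected*. Every nonempty word with a single level is connected.

Inserting a new highest letter into a connected word, anywhere but at the end, gives a connected word. Hence
$$c_{n+1}\ge nc_n,\qquad w_{n+1}\ge nw_n,\qquad c_n\ge(n-1)!. \tag{5}$$

The next lemma is standard (compare [DHT, BZ, NT2]). We include the proof to cover colors and arbitrary coefficients.

**Lemma 3.** *Over any commutative ring, the $M_u$ with $u$ connected freely generate $\mathbf W_C$. For finite $C$, the corresponding dual basis elements $M_u^*$ freely generate $\mathbf W_C^*$. The same holds for $\mathbf F_C$ and the $G_\sigma$.*

*Proof.* Let $\iota(w)$ count the pairs of positions $i<j$ where the level at $i$ is at least the level at $j$. By (2), $M_uM_v$ equals $M_{u/v}$ plus terms $M_w$ with
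$$\iota(w)>\iota(u)+\iota(v)=\iota(u/v).$$
The product $M_u^*M_v^*$ is the sum over shuffles of $u$ with the raised $v$, so it has the same form. In both algebras, products of connected elements are therefore unitriangular with respect to the basis. The proof for permutations is identical. ∎

The primitives are the annihilator of the decomposable elements of the dual. So Lemma 3 has the following consequence, which extends to infinite $C$ by taking unions.

> $(\ast)$ A primitive element of $\mathbf W_C$ or $\mathbf F_C$ is determined by its coefficients on connected words. These may be any finitely supported family of scalars.

In particular $p_n=q_n=k^nw_n$ for $\mathbf W_k$, and $p_n=q_n=k^nc_n$ for $\mathbf F_k$.

Let $H^{[n]}$ be the subalgebra generated by $H_{\le n}$. It is a Hopf subalgebra. The following lifting argument is of the kind used in [F, Theorem 4].

**Lemma 4.** *Let $B$ be cofree of finite type, or let $B$ be $\mathbf W_C$ or $\mathbf F_C$ for any $C$. Let $H=T(V)$ be free. Every Hopf morphism $f:H^{[n-1]}\to B$ extends to a Hopf morphism $H^{[n]}\to B$. All extensions arise from one of them by adding, on the generators $V_n$, an arbitrary linear map $V_n\to P_n(B)$.*

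*Proof.* We first show that every homogeneous $z\in B_+\otimes B_+$ with $(\bar\Delta\otimes1)z=(1\otimes\bar\Delta)z$ has the form $\bar\Delta b$. Since $z$ involves only finitely many colors, it suffices to treat $B$ cofree of finite type.

Write $B^*=T(U)$. Then $z$ is a bilinear form on $B^*_+$ with $z(xy,y')=z(x,yy')$. Define $b$ to vanish on $K\oplus U$, and put
$$b(u_1\cdots u_j)=z(u_1,u_2\cdots u_j)\qquad(j\ge2,\ u_i\in U).$$
Then $b(xy)=z(x,y)$ on $B^*_+$, which says that $\bar\Delta b=z$.

For $v$ in a basis of $V_n$, the element $z=(f\otimes f)\bar\Delta v$ satisfies the condition above by coassociativity. An extension of $f$ is exactly a choice of $f(v)\in B_n$ with $\bar\Delta f(v)=z$ for each such $v$. Two choices differ by a primitive element. ∎

Lemma 4 and $(\ast)$ give, by induction on degree, a noncommutative counterpart of the universal property in [ABS].

**Proposition 5.** *Let $H$ be freely generated by a homogeneous set $G$. For each $g\in G$, choose a finitely supported family of scalars $a(g,u)$, indexed by the connected packed colored words $u$ of length $\deg g$. There is a unique Hopf morphism $f:H\to\mathbf W_C$ such that each $a(g,u)$ is the coefficient of $M_u$ in $f(g)$.*

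**Proof of Theorem A, (1)⇔(2)⇔(3).** The implication (3)⇒(1) holds by the definition of $\mathbf W_C$, and (1)⇒(2) is Proposition 2.

Suppose $H$ is free on $G$, and take $C=G$. Put $a(g,u)=1$ if $u=(1,g)^{\deg g}$, and $a(g,u)=0$ otherwise. Evaluate the resulting morphism $f$ on a one-point ordered set. Only words with a single level survive, and these are connected. So the composite $H\to K\langle C\rangle$ sends each generator $g$ to the word $g^{\deg g}$. This composite is injective, hence so is $f$. ∎

## 4. The Hopf subalgebras of a free and cofree Hopf algebra

**Lemma 6.** *Let $H=T(V)$ and $B$ be free. A Hopf morphism $f:H^{[n]}\to B$ that is injective in degrees $\le n$ is injective.*

*Proof.* By Section 3, $B$ has a realization, and hence so does its Hopf subalgebra $I=f(H^{[n]})$. The map $H^{[n]}\to I$ is an isomorphism in degrees $\le n$. It therefore sends a homogeneous basis of $V_{\le n}$ to a family that is independent modulo $I_+^2$. By Proposition 2, this family satisfies no relation. ∎

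**Proposition 7.** *Let $H$ be free, and let $B$ be free and as in Lemma 4. Suppose that for each $n$, either $p_n(H)\le p_n(B)<\infty$, or $p_n(B)$ is an infinite cardinal greater than $p_n(H)$. Then every embedding $f:H^{[n-1]}\to B$ extends to an embedding of $H^{[n]}$. Consequently $H$ embeds in $B$.*

*Proof.* Let $D=(H_+^2)_n=(H^{[n-1]})_n$. Choose complements
$$P_n(H)=(P_n(H)\cap D)\oplus V',\qquad H_n=D\oplus V'\oplus V''.$$
Use $V'\oplus V''$ as the space of generators of degree $n$.

The map $f$ embeds $P_n(H)\cap D$ in $P_n(B)$. By the hypothesis on dimensions, we can send $V'$ injectively into a complement of this image in $P_n(B)$. Define $f$ on $V''$ by Lemma 4. We obtain a Hopf morphism on $H^{[n]}$ that is injective on $P_n(H)$.

Suppose $x\in H_n$ and $f(x)=0$. Then $(f\otimes f)\bar\Delta x=0$. Since $f$ is injective in lower degrees, $x$ is primitive, and so $x=0$. Lemma 6 now shows that $f$ is injective on $H^{[n]}$. ∎

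**Proof of Theorem B.** A Hopf subalgebra $H$ of $B$ is realizable, hence free, and $P_n(H)\subseteq P_n(B)$. The converse is Proposition 7. Part 2 follows by applying part 1 to $H^*$ and $B^*$. ∎

**End of the proof of Theorem A.** Clearly (4)⇒(3). For (2)⇒(4), take an infinite set $C$ with $|C|>\dim H$. By $(\ast)$ we have $p_n(\mathbf F_C)\ge|C|$ for all $n\ge1$, so Proposition 7 applies. ∎

**Proof of Corollary C.** If $H$ is free of countable dimension, Section 3 embeds it in $\mathbf W_C$ with $C=\{1,2,\dots\}$. The formulas (2) preserve the multiset of colors. We may therefore regrade $\mathbf W_C$ by giving color $i$ the degree $3i$.

The regraded Hopf algebra is free and lives in degrees divisible by $3$. In degree $3m$ there are $2^{m-1}$ color sequences, each carrying at most $m^m$ packed words. By (5),
$$2^{m-1}m^m\le(2m)^m\le(3m-1)!\le c_{3m}.$$
Theorem B embeds the regraded algebra in $\mathbf{FQSym}$.

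Conversely, every Hopf subalgebra of $\mathbf{FQSym}$, graded or not, is a free algebra [YZ, Theorem A]. A connected graded algebra that is a free algebra has homogeneous free generators [YZ, Lemma 2.6].

Finally, for any $H$, the coproduct of $H=K\oplus H_+$ extends multiplicatively to $T(H_+)$. This gives a free Hopf algebra of countable dimension that maps onto $H$. ∎

**Examples.**

(a) $H$ embeds in $\mathbf F_k$ for some finite $k$ if and only if it is free and $\dim H_n\le R^nn!$ for some $R$ and all $n$. Indeed, (5) gives $c_n\ge n!/2^n$, so any $k\ge2R$ works.

(b) Let $H$ be the natural Hopf algebra of the free operad on one binary generator. Its dimensions are $\binom{2n-1}{n}=1,3,10,35,\dots$ [G]. One has $p_1=1$ and $p_2=2$. Also $p_3\le8$, because the left and right combs of degree $3$ have independent reduced coproducts. For $n\ge4$ we have $\dim H_n\le w_n$, by (5), $35\le 48$ and $\dim H_{n+1}<4\dim H_n$. So $H$ embeds in $\mathbf{WQSym}$, and an ordinary totally ordered alphabet without colors realizes it. It has no graded embedding in $\mathbf{FQSym}$, since $p_2>c_2$.

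## 5. Integer coefficients

**Theorem 8.** *Let $H$ be a Hopf algebra over $\mathbb Z$ whose components are free abelian groups of finite rank. Suppose $H/p$ embeds in $\mathbf W_k(\mathbb F_p)$ for every prime $p$. Then there is a Hopf morphism $H\to B=\mathbf W_k(\mathbb Z)$ that is injective over every field.*

*Proof.* Each $H/p$ is free. So $q_n(H/p)$ is determined by the Hilbert series and does not depend on $p$. It follows that $H_+/H_+^2$ is free abelian. Lifting it and comparing ranks gives $H=T(V)$. The proof of Lemma 4 works over $\mathbb Z$, and $P_n(B)/p=P_n(B/p)$ by $(\ast)$.

Suppose $f:H^{[n-1]}\to B$ is injective modulo every prime, and let $D=(H_+^2)_n$. Then $E=B_n/f(D)$ is free abelian, say of rank $m$. Let $\pi:E\to N$ be the quotient by the image of $P_n(B)$. For a word $u$ of length $n$ with a single level, $M_u$ is primitive and is one of the free generators of $B$. Its image in $E$ is therefore part of a basis, and $N$ is generated by $m-1$ elements.

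Choose any extension $f_0$ of $f$ to $H^{[n]}$, and let $\varphi:V_n\to N$ be the induced map. By Proposition 7 and Lemma 4, $\varphi/p$ lifts to an injection $V_n/p\to E/p$. Hence $(\operatorname{coker}\varphi)/p$ has dimension at most $s=m-\operatorname{rank}V_n$ for every $p$. So $\operatorname{coker}\varphi$ is generated by $s$ elements, and $\varphi$ extends to a surjection $\psi:V_n\oplus\mathbb Z^s\to N$.

If an abelian group is generated by fewer than $m$ elements, any two of its generating $m$-tuples differ by an element of $GL_m(\mathbb Z)$ [O]. Thus $\psi=\pi\alpha$ for some isomorphism $\alpha:V_n\oplus\mathbb Z^s\to E$. Correct $f_0$ by a map $V_n\to P_n(B)$ so that it induces $\alpha|_{V_n}$.

The corrected map is split injective in degree $n$. By Lemma 6 it is injective on $H^{[n]}$ modulo every prime. Induction gives a morphism that is split injective in every degree. ∎

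## 6. Realizations without signs

We use decomposition spaces, also called 2-Segal spaces [GKT, DK], in an elementary form. For their maps to the commutative algebra QSym, at the level of coalgebras, see [HKS]. With noncommuting variables, the additional difficulty is to order the pieces of each decomposition coherently.

Let $X$ be a simplicial set with faces $d_i$ and degeneracies $s_i$. For $\sigma\in X_n$, write $\sigma_{ij}$ for an edge, $\sigma_{ijk}$ for a triangle, and $\sigma[i,j]$ for the face on the vertices $i,i+1,\dots,j$. Put
$$X_n(x)=\{\sigma\in X_n:\sigma_{0n}=x\}.$$
Its elements are the decompositions of $x$ into $n$ layers.

Let $G$ be a set graded in positive degrees. A *monoidal decomposition set over $G^*$* is a simplicial monoid $X$ with $X_0=\{1\}$ and $X_1=G^*$ that satisfies the following conditions.

- **(X1)** For $\tau\in X_2$, one has $\deg\tau_{02}=\deg\tau_{01}+\deg\tau_{12}$.
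- **(X2)** Each $X_n(x)$ is finite, $X_n(1)=\{1\}$, and multiplication $X_n(x)\times X_n(y)\to X_n(xy)$ is bijective.
- **(X3)** For $m,n\ge1$, the map $\sigma\mapsto(\sigma_{0,m,m+n},\sigma[0,m],\sigma[m,m+n])$ is a bijection from $X_{m+n}$ to the set of triples $(\tau,\alpha,\beta)$ with $\tau\in X_2$, $\alpha\in X_m(\tau_{01})$ and $\beta\in X_n(\tau_{12})$.
- **(X4)** If $\sigma_{i,i+1}=1$, then $\sigma$ is in the image of $s_i$.

The *incidence Hopf algebra* of $X$ is the monoid algebra $KG^*$ with
$$\Delta x=\sum_{\tau\in X_2(x)}\tau_{01}\otimes\tau_{12}.$$

**Lemma 9.** *There are monoid morphisms $\omega_n:X_n\to([n]\times G)^*$ with $\omega_1(g)=(1,g)$ and the following properties.*

(a) *Keeping the levels $i+1,\dots,j$ of $\omega_n(\sigma)$ and lowering them by $i$ gives $\omega_{j-i}(\sigma[i,j])$.*

(b) *Raising the levels above $i$ in $\omega_n(\sigma)$ by one gives $\omega_{n+1}(s_i\sigma)$.*

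*Proof.* The maps $\omega_0$ and $\omega_1$ are prescribed. By (X2), $X_n$ is freely generated by the simplices $\sigma$ with $\sigma_{0n}\in G$. So it suffices to define $\omega_n$, and to check both properties, on these simplices.

Let $n\ge2$. Put $u=\omega_{n-1}(d_n\sigma)$, and let $v$ be $\omega_{n-1}(d_0\sigma)$ with all levels raised by one. By induction, $u$ and $v$ have the same subword $z_1\cdots z_m$ on the levels $2,\dots,n-1$. Write
$$u=a_0z_1a_1\cdots z_ma_m,\qquad v=b_0z_1b_1\cdots z_mb_m,$$
where the $a_j$ are words of level $1$ and the $b_j$ are words of level $n$. Define
$$\omega_n(\sigma)=a_0b_0\,z_1\,a_1b_1\cdots z_m\,a_mb_m. \tag{6}$$
Deleting level $n$ gives $u$, and deleting level $1$ gives $v$. Property (a) follows by induction.

We prove (b) by induction on $n$. If $i=0$ or $i=n$, then (a) shows that the new extreme level is empty and that the rest of the word is $\omega_n(\sigma)$, suitably shifted.

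If $0<i<n$, use $d_{n+1}s_i=s_id_n$ and $d_0s_i=s_{i-1}d_0$. By induction, the two words merged to form $\omega_{n+1}(s_i\sigma)$ are $u$ and $v$ with their levels above $i$ raised by one. This relabeling keeps the lowest level lowest, the highest level highest, and the middle levels in the middle. It therefore commutes with the merge (6). ∎

Choose an injective monoid morphism $\kappa:G^*\to C^*$ with $|\kappa(g)|=\deg g$. One choice is $C=G$ and $\kappa(g)=g^{\deg g}$. If $\sum_gk^{-\deg g}\le1$, Kraft's theorem on prefix codes gives such a $\kappa$ with $|C|=k$. Let $\hat\omega(\sigma)$ be obtained from $\omega_n(\sigma)$ by replacing each letter $(i,g)$ with the word $\kappa(g)$ at level $i$.

**Proof of Theorem D.** We show that the following formula defines a Hopf embedding in $\mathbf W_C$:
$$\Phi(x)=\sum_{n\ge0}\ \sum_{\substack{\sigma\in X_n(x)\\ \sigma_{i-1,i}\ne1\text{ for all }i}}M_{\hat\omega(\sigma)}. \tag{7}$$
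The sum is finite by (X1) and (X2). The words in it are packed by Lemma 9(a).

By (X4), each simplex arises uniquely from one without trivial layers by inserting trivial layers. Lemma 9(b) therefore shows that the value of $\Phi(x)$ on the ordered set $[n]$ is
$$r_n(x)=\sum_{\sigma\in X_n(x)}\hat\omega(\sigma).$$
This is multiplicative in $x$ by (X2). By Lemma 9(a) and (X3),
$$\theta\,r_{m+n}(x)=\sum_{\sigma\in X_{m+n}(x)}\hat\omega(\sigma[0,m])\otimes\hat\omega(\sigma[m,m+n])=(r_m\otimes r_n)\Delta x.$$
Evaluation on $[n]$ is injective on $\mathbf W_C$ in degrees $\le n$, so $\Phi$ is a Hopf morphism. It is injective because $r_1(x)=\kappa(x)$. ∎

**Operads.** Let $\mathcal O$ be a nonsymmetric set operad as in [G]. Thus each element has finitely many factorizations, and there is an additive degree that vanishes only on the unit. The natural Hopf algebra $\mathbf N(\mathcal O)$ is free on the non-unit elements. Its coproduct is
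$$\Delta x=\sum_{x=y[y_1,\dots,y_k]}y\otimes y_1\cdots y_k,$$
where the operad unit is read as $1$.

Let $X_n$ consist of the planar forests with $n$ levels of vertices labeled in $\mathcal O$, modulo deletion of trees labeled only by units. Inner faces compose adjacent levels, outer faces delete an extreme level, and degeneracies insert a level of units.

The unit has a unique decomposition into $n$ levels. This gives (X2), and also (X3), whose inverse map grafts decompositions of the vertices of $\tau$ together. Conditions (X1) and (X4) are immediate. The incidence Hopf algebra is $\mathbf N(\mathcal O)$.

Here the merge (6) puts the root first, so $\omega_n$ reads the non-unit vertices in preorder. If $\mathcal O$ is finitely generated, its number of elements grows at most exponentially with the degree, and finitely many colors suffice.

## 7. Giraudo's alphabet of lengths

In this section $K$ has characteristic $0$, as in [G]. Let $\mathcal O$ be a quotient of the free operad on a finite signature $S$ by a degree-preserving congruence. For a term $t$, let $\mathrm{tr}(t)$ be the planar decorated tree obtained by deleting its leaves.

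Giraudo specializes his realization of $\mathbf N(\mathcal O)$ to an *alphabet of lengths*. By [G, §§3.2 and 5.2], this specialization has the same kernel as the algebra morphism to the free algebra on trimmed trees that is given on generators by
$$\lambda(x)=\sum_{t\text{ represents }x}\mathrm{tr}(t).$$
He asks when it is injective. He also asks for its kernel when $\mathcal O$ is the *interstice operad*. This is the operad of words on a binary signature $S$, with $s[x,y]=xsy$. Its natural Hopf algebra is the double tensor algebra of Ebrahimi-Fard and Patras.

Let $K\mathcal O_+$ be the span of the non-unit elements, with the bilinear form that makes them orthonormal. For $s\in S$, define the usual braces
$$s\{x_1,\dots,x_m\}=\sum s[\mathbb 1,\dots,x_1,\dots,x_m,\dots,\mathbb 1].$$
The sum is over all order-preserving placements of the $x_i$ among the inputs of $s$. Let $J\subseteq K\mathcal O_+$ be the smallest subspace containing $S$ and stable under these operations.

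**Theorem 10.** *The kernel of the length specialization is the ideal generated by $J^\perp$. In particular, the specialization is injective if and only if $J=K\mathcal O_+$.*

*For the interstice operad, write $E_w$ for the generator indexed by a word $w$. The kernel is generated by the standard polynomials of even degree,*
$$\sum_{\pi\in\mathfrak S_{2m}}\operatorname{sgn}(\pi)\,E_{s_{\pi(1)}\cdots s_{\pi(2m)}}\qquad(m\ge1,\ s_i\in S).$$

*Proof.* The morphism is the map of tensor algebras induced by the linear map $\lambda$. Its kernel is therefore generated by $\ker\lambda$.

For a trimmed tree $\tau$, let $\beta(\tau)\in K\mathcal O_+$ be the sum of the classes of all terms $t$ with $\mathrm{tr}(t)=\tau$. The coefficient of $\tau$ in $\lambda(x)$ is $\langle x,\beta(\tau)\rangle$. If $\tau$ has root $s$ and subtrees $\tau_1,\dots,\tau_m$, then
$$\beta(\tau)=s\{\beta(\tau_1),\dots,\beta(\tau_m)\}.$$
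So the $\beta(\tau)$ span $J$, and $\ker\lambda=J^\perp$.

For the interstice operad, put $U=KS$. Then $J_1=U$, and for $n\ge2$,
$$J_n=\operatorname{span}\{sx+xs:s\in S,\ x\in J_{n-1}\}+\sum_{\substack{i+j=n-1\\ i,j\ge1}}J_i\,U\,J_j\ \subseteq U^{\otimes n}.$$
We show by induction that $J_n=U^{\otimes n}$ for odd $n$, and that $J_n^\perp$ is the space of alternating tensors for even $n$. This is clear for $n=1,2$. For odd $n\ge3$, we have $J_n\supseteq J_1UJ_{n-2}=U^{\otimes n}$.

Let $n\ge4$ be even, and let $z\in J_n^\perp$. Orthogonality to $J_{n-2}UJ_1$ shows that the transposition $(1\,2)$ negates $z$. Since $J_{n-1}=U^{\otimes(n-1)}$, orthogonality to all $sx+xs$ shows that the $n$-cycle negates $z$. These two odd permutations generate $\mathfrak S_n$, so $z$ is alternating.

Conversely, an alternating $z$ is orthogonal to all $sx+xs$. It is also orthogonal to each $J_iUJ_j$ by induction, because one of $i,j$ is even. ∎
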